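\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[font=small]{caption}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\tilde{O}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Directed Dual-Failure Replacement Paths in $\Ot(mn)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dual-failure replacement paths problem (2-FRP). Given a weighted
directed graph with $n$ vertices and $m$ edges, and two vertices $s$ and $t$,
the task is to find the distance from $s$ to $t$ after the failure of any two
edges. One failure can be handled in $\Ot(mn)$ time. For two failures the
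fastest known algorithm takes $O(n^3)$ time, however sparse the graph is.

\medskip
We give a deterministic $\Ot(mn)$ time algorithm for 2-FRP with real weights
and no negative cycle. The difficult case is that both failed edges lie on the
shortest path, which a replacement path may then leave and rejoin many times.
We show that if the shortest path has $\ell$ edges, then all such pairs can be
handled together by $O(\ell\log\ell)$ single-source shortest path computations.

\medskip
When $m=O(n)$ our running time matches the size of the output up to logarithmic
factors, and at every density 2-FRP is at least as hard as computing all-pairs
distances. Together with known results, our algorithm shows that replacement
paths under $f$ failures can be computed in $\Ot(mn+n^f)$ time for every fixed
$f$. Only the case $f=2$ had remained open.
\end{abstract}

\section{Introduction}

In the replacement paths problem (RP) we are given a graph and vertices $s,t$,
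and we want, for each edge $e$, the distance from $s$ to $t$ when $e$ fails. In
undirected graphs RP takes near-linear time~\cite{MMG89}. In weighted directed
graphs it takes $O(mn+n^2\log\log n)$ time~\cite{GL09}, and it is subcubic
equivalent to all-pairs shortest paths (APSP)~\cite{VW18}. Agarwal and
Ramachandran~\cite{AR18} placed directed RP in a partial order of problems with
$\Ot(mn)$ time algorithms,\footnote{$\Ot(\cdot)$ hides factors polylogarithmic
in $n$.} under reductions that keep the graph sparse. In particular, they showed
that it is at least as hard as finding a minimum weight cycle.

The problem $f$-FRP allows up to $f$ edges to fail together. Its answers are
determined by $O(n^f)$ sets of edges, since a further failure matters only if it
lies on the current shortest path. The question whether directed 2-FRP can be
solved in cubic time goes back to Bhosle and Gonzalez~\cite{BG04}. It was
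answered by Vassilevska Williams, Woldeghebriel and Xu~\cite{VWX22} with an
$\Ot(n^3)$ time algorithm. Very recently Harada and Terao~\cite{HT26b} obtained
$O(n^3)$ time for $f=2$, $O(n^3\log n)$ time for $f=3$, and $O(n^f)$ time for
$f\ge4$. For $f\ge 3$ these bounds essentially match the size of the output.

Faster algorithms for 2-FRP are known in restricted settings. For directed
graphs with integer weights of absolute value at most $M$ there is an
$\Ot(Mn^{2.8716})$ time algorithm~\cite{CZ24a}, and for unweighted directed
graphs there is a combinatorial $\Ot(n^{11/4})$ time algorithm~\cite{HT26a}.
For fixed $\epsilon>0$, a $(1+\epsilon)$-approximation takes $\Ot(n^2)$
time~\cite{CZ24b}. For undirected graphs, Nogler and Vassilevska
Williams~\cite{NV26} reduced 2-FRP to single-source replacement paths. Duan and
Pettie~\cite{DP09} gave a dual-failure oracle of size $\Ot(n^2)$ for all pairs
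of vertices, but their concern was space and not construction time.

The cubic algorithms for weighted directed graphs gain nothing from sparsity.
The algorithm of~\cite{VWX22} works with a dense table of ``backward'' distances
between the vertices of the shortest path, and that of~\cite{HT26b} eliminates
vertices in the manner of Floyd and Warshall. Running an RP algorithm once for
each first failure takes $\Ot(mn^2)$ time, which is no better. So when $m=O(n)$,
the best bound we know of for a second failure is about $n$ times the bound for
the first, although the output has size only $O(n^2)$.

In this paper we close this gap. We show that two failures can be handled in
$\Ot(mn)$ time, the same bound as for one.

\section{Our Contributions}\label{sec:contr}

Let $G=(V,E,w)$ be a simple directed graph with real weights and no negative
cycle. We assume $m\ge n-1$. Weights are added, subtracted and compared in unit
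time. We write $d_H(x,y)$ for the distance from $x$ to $y$ in a graph $H$, and
set it to $\infty$ if there is no path. We assume that $s\ne t$ and that $s$
reaches $t$, since otherwise the problem is trivial. We fix a shortest path
\[
  P=\langle s=p_0,p_1,\ldots,p_\ell=t\rangle ,
  \qquad e_i=(p_{i-1},p_i)\quad(1\le i\le \ell).
\]
Logarithms are to base 2. The problems we consider are defined in
Appendix~\ref{sec:defs}.

\paragraph{I. \underline{Two Failures in $\Ot(mn)$ Time}.}
Our main result is the following. Table~\ref{tab:results} compares it with
earlier work.

\begin{theorem}[\textbf{Directed 2-FRP}]\label{thm:main}
In a directed graph with real weights and no negative cycle, 2-FRP can be solved
deterministically in $\Ot(mn)$ time. In the same time we can build a data
structure of size $\Ot(n^2)$ that returns $d_{G-F}(s,t)$ in $O(1)$ time for any
set $F$ of at most two edges.
\end{theorem}

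\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textsc{Directed 2-FRP} & \textsc{Prior Results} & \textsc{New Results}\\
\hline\hline
Weighted & $\Ot(n^3)$~\cite{VWX22}, $O(n^3)$~\cite{HT26b} & $\Ot(mn)$\\
\hline
Weighted, $m=O(n)$ & $O(n^3)$ exact~\cite{HT26b} & $\Ot(n^2)$ exact\\
 & $\Ot(n^2)$ approximate~\cite{CZ24b} & \\
\hline
Both failures on $P$ & cubic time~\cite{VWX22,HT26b} &
 $O(\ell\log\ell)$ runs of Dijkstra's algorithm\\
\hline
\end{tabular}
\caption{Our results for two failures. Here $\ell$ is the number of edges of the
shortest path $P$.}\label{tab:results}
\end{table}

As in~\cite{VWX22}, we treat two cases separately.

\subparagraph{(a) Both failures on $P$.}
This case contains our main new idea. After both edges fail, a shortest path may
use many disjoint pieces of $P$ between them, in reverse order. We do not
compute these pieces or the backward distances between them. We show that the
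answer is the minimum of three terms, and that each term can be read from a
search determined by \emph{one} of the two failed edges and one bit position.

\begin{theorem}[\textbf{Failures on the Shortest Path}]\label{thm:onpath}
Given $P$ and the distances from $s$, the values $d_{G-e_i-e_j}(s,t)$ for all
$1\le i<j\le\ell$ can be computed with at most $\ell(2\lfloor\log\ell\rfloor+3)$
single-source shortest path computations on subgraphs of $G$ with nonnegative
weights. The total time is $O(\ell\log(2\ell)\,(m+n\log n))$.
\end{theorem}

The proof is elementary, and uses no algorithm other than Dijkstra's.

\subparagraph{(b) One failure on $P$.}
Here we follow~\cite{VWX22} in using a single-failure distance oracle on the
graph without the edges of $P$. We attach two chains of new vertices to this
graph, adapting a gadget from~\cite{AR18}. The graph stays sparse, and each pair
of failures becomes one query to the oracle of Bernstein and Karger~\cite{BK09}.

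\medskip
Theorem~\ref{thm:main} has the following consequences.

\begin{corollary}\label{cor:more}
In directed graphs with real weights and no negative cycle:
\begin{enumerate}
\item $f$-FRP can be solved in $\Ot(mn+n^f)$ time for every fixed $f\ge1$.
\item The data structure of Theorem~\ref{thm:main} can also handle any two
failures among the edges and the vertices other than $s$ and $t$.
\item The two most vital edges for $s$ and $t$ can be found in $\Ot(mn)$ time.
\end{enumerate}
\end{corollary}

\paragraph{II. \underline{Hardness}.}
A simple sparse reduction shows what an improvement of Theorem~\ref{thm:main}
would imply. We write APSD for the problem of computing all-pairs distances.

\begin{theorem}[\textbf{APSD Reduces to 2-FRP}]\label{thm:hard}
APSD on a directed graph with $n$ vertices, $m$ edges and nonnegative weights
reduces in $O(n^2)$ time to one instance of 2-FRP with $3n+1$ vertices and
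$m+4n$ edges. Moreover, there are instances of 2-FRP with $O(n)$ vertices and
edges that have $\Omega(n^2)$ distinct answers.
\end{theorem}

Thus for $m=O(n)$ our algorithm is optimal up to logarithmic factors, with no
complexity assumption. At any higher density, a polynomially faster algorithm
would also compute APSD polynomially faster than $mn$ at that density.

We do not claim that $mn$ is a lower bound at all densities. For dense graphs
APSP now has a truly subcubic algebraic algorithm~\cite{AW26}, and for
$m=\Theta(n^2)$ our bound does not improve on~\cite{HT26b}. Also, our data
structure is for one fixed pair $s,t$. We leave open whether a dual-failure
oracle for all pairs, with polylogarithmic query time, can be built in $\Ot(mn)$
time.

\paragraph{Roadmap.}
Section~\ref{sec:on} presents the three-term formula and the algorithm for two
failures on $P$. Section~\ref{sec:off} treats a second failure outside $P$.
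Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:details}
proves the lemmas stated in Section~\ref{sec:on}, and then
Theorems~\ref{thm:onpath} and~\ref{thm:main} and Corollary~\ref{cor:more}.

\section{Both Failures on the Shortest Path}\label{sec:on}

We first delete the vertices that $s$ cannot reach and apply Johnson's
reweighting~\cite{J77}: each weight $w(u,v)$ is replaced by
$w(u,v)+d_G(s,u)-d_G(s,v)$. This subtracts the same number $d_G(s,t)$ from the
weight of every walk from $s$ to $t$, and we add it back to each answer. So in
Sections~\ref{sec:on}, \ref{sec:off} and~\ref{sec:details} we assume that
\begin{center}
\emph{all weights are nonnegative, and every edge of $P$ has weight $0$.}
\end{center}

For $0\le a\le b\le\ell$, let $P[a,b]$ be the subpath of $P$ from $p_a$ to
$p_b$. Its edges are $e_{a+1},\ldots,e_b$. Let $G_0$ be $G$ with the edges of
$P$ removed and all vertices kept, and let $G[a,b]$ be $G_0$ with the edges of
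$P[a,b]$ put back. Define
\[
  A_i=d_{G-e_i}(s,t),\qquad D(i,j)=d_{G-e_i-e_j}(s,t)\quad(i<j).
\]
We will use the following standard description of a single failure.

\begin{lemma}\label{lem:single}
Let $1\le i\le\ell$.
\begin{enumerate}
\item If $a<i\le b$, then every walk from $p_a$ to $p_b$ in $G-e_i$ has weight
at least $A_i$.
\item If $A_i<\infty$, then there are indices $a_i<i\le b_i$ and a path $Q_i$ of
weight $A_i$ from $p_{a_i}$ to $p_{b_i}$ in $G_0$ that has no internal vertex on
$P$.
\end{enumerate}
One shortest path computation in $G-e_i$ gives $A_i$, $a_i$, $b_i$ and $Q_i$.
\end{lemma}

We fix one such \emph{detour} $Q_i$ for each $i$, breaking ties arbitrarily. If
$A_i=\infty$ we set $a_i=0$ and $b_i=\ell$.

Consider a pair $i<j$. If one of the two detours passes over both failed edges,
then it gives the answer:
\begin{equation}\label{eq:easy}
  D(i,j)=A_i\ \text{ if } b_i\ge j,
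  \qquad\qquad
  D(i,j)=A_j\ \text{ if } a_j<i .
\end{equation}
Indeed, $D(i,j)\ge\max(A_i,A_j)$. If $b_i\ge j$ and $A_i<\infty$, then
$P[0,a_i]\,Q_i\,P[b_i,\ell]$ has weight $A_i$ and avoids both edges. If
$A_i=\infty$ then $D(i,j)=\infty$. The second equation is symmetric.

We call the pair \emph{coupled} if $b_i<j$ and $a_j\ge i$. In a coupled pair,
$A_i$ and $A_j$ are finite, and both $p_{b_i}$ and $p_{a_j}$ lie between the two
failed edges. Figure~\ref{fig:coupled} shows an example.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.05,>=stealth,font=\small]
\draw[thick] (0,0)--(1.8,0);
\draw[thick,dotted] (1.8,0)--(2.6,0);
\draw[thick] (2.6,0)--(10.2,0);
\draw[thick,dotted] (10.2,0)--(11,0);
\draw[thick] (11,0)--(13,0);
\foreach \x/\lab in {0/s, 1/{p_{a_i}}, 4.8/{p_{a_j}}, 7/{p_{b_i}},
                     8.2/{p_\nu}, 12/{p_{b_j}}, 13/t}
  {\fill (\x,0) circle (1.6pt); \node[below] at (\x,0) {$\lab$};}
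\foreach \x in {1.8,2.6,3.4,5.6,6.3,9.4,10.2,11} \fill (\x,0) circle (1.2pt);
\node[below] at (2.2,0) {$e_i$};
\node[below] at (10.6,0) {$e_j$};
\draw[->] (1,0) to[bend left=40] node[above,pos=0.35] {$Q_i$} (7,0);
\draw[->] (4.8,0) to[bend left=35] node[above,pos=0.65] {$Q_j$} (12,0);
\draw[->,dashed] (9.4,0) to[bend left=75] (5.6,0);
\draw[->,dashed] (6.3,0) to[bend left=75] (3.4,0);
\end{tikzpicture}
\caption{A coupled pair. The path follows $Q_i$, passes $p_\nu$, works its way
back along the dashed paths, and leaves by $Q_j$. Between $p_\nu$ and its first
visit to $P[i,a_j]$, it uses no edge of $P$ before
$p_{a_j}$.}\label{fig:coupled}
\end{figure}

A search for the pair $i,j$ must exclude both $e_i$ and $e_j$, so it seems that
each pair needs its own search. The way around this is to stop the search early.
Once a path reaches $P[i,a_j]$, it can finish optimally by walking forward to
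$p_{a_j}$ and taking $Q_j$. Hence a search that is looking for $P[i,a_j]$ may
discard all edges of $P$ before $p_{a_j}$. This excludes $e_i$ \emph{without
knowing $i$}.

Such a search still needs a starting point. We cannot use $p_{b_i}$, as it
depends on $i$. We use a \emph{pivot} $p_\nu$ with $b_i\le\nu<j$, which can be
reached at cost $A_i$. A path that never visits the vertices strictly between
$p_\nu$ and $p_j$ is found by a second search, which discards all edges of $P$
after $p_\nu$. This excludes $e_j$ without knowing $j$.

Formally, for $0\le b\le\ell$ the two searches compute
\[
  L_{i,\nu}(b)=d_{G[0,\nu]-e_i}(s,p_b),
  \qquad
  R_{j,\nu}(b)=d_{G[a_j,\,j-1]}(p_\nu,p_b).
\]

\begin{lemma}[\textbf{Three-Term Formula}]\label{lem:three}
Let $i<j$ be a coupled pair. For every $\nu$ with $b_i\le\nu\le j-1$,
\[
 D(i,j)=\min\Bigl\{\;
   \min_{b\ge j}L_{i,\nu}(b),\;\;
   A_i+\min_{b\ge j}R_{j,\nu}(b),\;\;
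   A_i+\min_{i\le b\le a_j}R_{j,\nu}(b)+A_j
 \;\Bigr\}.
\]
\end{lemma}

It remains to choose the pivots so that each edge needs only a few. We use the
familiar dyadic split of an interval, which also underlies the use of powers of
two in distance sensitivity oracles~\cite{DTCR08}. For an integer $k\ge0$, let
\[
  \mathrm{up}_k(x)=2^k\lceil x/2^k\rceil,\qquad
  \mathrm{down}_k(y)=2^k\lfloor y/2^k\rfloor .
\]

\begin{lemma}\label{lem:pivot}
Let $1\le x\le y\le\ell$ be integers. There is a $k$ with
$0\le k\le\lfloor\log\ell\rfloor$ and $\mathrm{up}_k(x)=\mathrm{down}_k(y)$.
Whenever this equality holds, the common value lies in $[x,y]$.
\end{lemma}

We apply this with $x=b_i$ and $y=j-1$. Given $k$, the pivot can then be
computed from $i$ alone, and also from $j$ alone. The resulting algorithm is
below, and the proofs are in Section~\ref{sec:details}.

\begin{algorithm}[H]
\caption*{\textsc{On-Path-Pairs}$(G,P)$}
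\begin{algorithmic}[1]
\State compute $A_i,a_i,b_i$ for $1\le i\le\ell$\label{ln:single}
\State set $D(i,j)$ by~\eqref{eq:easy} for every pair $i<j$ that is not coupled
\For{$k=0,\ldots,\lfloor\log\ell\rfloor$}
  \For{each $i$ with $\mathrm{up}_k(b_i)\le\ell$}
    \State compute $L_{i,\nu}$ for $\nu=\mathrm{up}_k(b_i)$\label{ln:L}
    \State $X[i,j]\gets\min_{b\ge j}L_{i,\nu}(b)$ for all $j>i$\label{ln:X}
  \EndFor
  \For{$j=1,\ldots,\ell$}
    \State compute $R_{j,\nu}$ for $\nu=\mathrm{down}_k(j-1)$\label{ln:R}
    \State $Y[j]\gets\min_{b\ge j}R_{j,\nu}(b)$, and
           $Z[i,j]\gets\min_{i\le b\le a_j}R_{j,\nu}(b)$ for all
           $1\le i\le a_j$\label{ln:Z}
  \EndFor
  \For{each coupled pair $i<j$ with $\mathrm{up}_k(b_i)=\mathrm{down}_k(j-1)$}
    \State $D(i,j)\gets\min\{X[i,j],\ A_i+Y[j],\ A_i+Z[i,j]+A_j\}$\label{ln:D}
  \EndFor
\EndFor
\State \Return $D$
\end{algorithmic}
\end{algorithm}

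\section{One Failure on the Shortest Path}\label{sec:off}

Now let the failed edges be $e_i$ and an edge $e$ that is not on $P$. We use one
published result.

\begin{theorem}[Bernstein and Karger~\cite{BK09}]\label{thm:bk}
Let $H$ be a directed graph with $N$ vertices, $M\ge N-1$ edges and nonnegative
weights. In $\Ot(MN)$ time one can deterministically build a data structure of
size $\Ot(N^2)$ that, given vertices $x,y$ and an edge $e$, returns
$d_{H-e}(x,y)$ in $O(1)$ time.
\end{theorem}

We form $H$ from $G_0$ by adding vertices $x_1,\ldots,x_\ell$ and
$y_1,\ldots,y_\ell$, and the following edges of weight $0$:
\[
  (x_i,p_{i-1}),\ (p_i,y_i)\quad(1\le i\le\ell),
  \qquad
  (x_{i+1},x_i),\ (y_{i+1},y_i)\quad(1\le i<\ell).
\]
This is the backward chain used in~\cite{AR18} to reduce RP to shortest cycles,
with one copy for departures from $P$ and one for arrivals. The graph $H$ has at
most $3n$ vertices and $m+3\ell-2$ edges. If $n'$ is the number of vertices left
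in $G$, then $G$ has at least $n'-1$ edges, so the condition $M\ge N-1$ holds
for $H$ whenever $\ell\ge2$. For $\ell=1$ it can be ensured by adding the edge
$(x_1,y_1)$ with a weight larger than the sum of all other weights, and reading
any distance that large as $\infty$. We ignore this extra edge below.

\begin{lemma}\label{lem:off}
For $1\le i\le\ell$ and every edge $e$ of $G_0$,
$\ d_{G-e_i-e}(s,t)=d_{H-e}(x_i,y_i)$.
\end{lemma}

\begin{proof}
No edge leads from $G_0$ to the $x$-chain, and none leads from the $y$-chain to
$G_0$. From $x_i$ a path can enter $G_0$ exactly at the vertices $p_a$ with
$a<i$. It can leave $G_0$ and reach $y_i$ exactly from the vertices $p_b$ with
$b\ge i$. Hence
\[
  d_{H-e}(x_i,y_i)=\min_{a<i\le b}d_{G_0-e}(p_a,p_b).
\]
The path $P$ still has weight $0$ in $G-e$, so Lemma~\ref{lem:single} applies to
$G-e$. By part~(i), every term on the right is at least $d_{G-e_i-e}(s,t)$. By
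part~(ii), some term equals this distance if it is finite.
\end{proof}

\section{Hardness: APSD Reduces to 2-FRP}\label{sec:hard}

We use the weighted path gadget that appears in the reductions to a single
failure in~\cite{VW18,AR18}. With two failures, one can select a source and the
other a target. Reductions from APSP to two failures are known for dense
graphs~\cite{HLNV17,CDWX25}, and we claim no novelty for the gadget. We include
the proof to record its sparsity.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $K$ be the input graph, on vertices $1,\ldots,n$, and let $B$ be one more
than the sum of its weights. Every finite distance in $K$ is less than $B$. Add
a path $\langle s=p_0,\ldots,p_{2n}=t\rangle$ whose edges $e_1,\ldots,e_{2n}$
have weight $0$. For $1\le u\le n$, add an edge $(p_{u-1},u)$ of weight
$(n+1-u)B$ and an edge $(u,p_{n+u})$ of weight $uB$. The new graph has $3n+1$
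vertices and $m+4n$ edges, and the added path is its unique shortest path from
$s$ to $t$.

Let $1\le i,j\le n$, and let $e_i$ and $e_{n+j}$ fail. A path from $s$ must now
enter $K$ at a vertex $u\le i$. After it returns to the added path at some
$p_{n+v}$ it cannot leave again, so it reaches $t$ only if $v\ge j$. Therefore
\[
  D(i,n+j)=\min_{u\le i,\ v\ge j}\bigl((n+1-u+v)B+d_K(u,v)\bigr).
\]
Let $c=(n+1-i+j)B$. The term with $(u,v)=(i,j)$ equals $c+d_K(i,j)$, and every
other term is at least $c+B$. So if $D(i,n+j)<c+B$ then
$d_K(i,j)=D(i,n+j)-c$, and otherwise $d_K(i,j)=\infty$. All distances in $K$ are
recovered in $O(n^2)$ time.

For the second statement, let $K$ have an edge $(u,1)$ of weight $un$ and an
edge $(1,u)$ of weight $u$ for each $2\le u\le n$. For distinct $i,j\ge2$ we get
$D(i,n+j)\bmod B=d_K(i,j)=in+j$. These $(n-1)(n-2)$ values are all different.
\end{proof}

\section{Details of the Algorithm}\label{sec:details}

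\subsection{Single Failures and Pivots}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
For (i), prepend $P[0,a]$ and append $P[b,\ell]$ to the walk. These subpaths
have weight $0$ and avoid $e_i$, so we obtain a walk from $s$ to $t$ in $G-e_i$
of the same weight.

For (ii), take a simple shortest path from $s$ to $t$ in $G-e_i$. Let $p_{b_i}$
be its first vertex in $\{p_i,\ldots,p_\ell\}$, and let $p_{a_i}$ be the last
vertex of $P$ that it visits before $p_{b_i}$. Then $a_i<i\le b_i$. The subpath
$Q_i$ between these two vertices has no internal vertex on $P$. If it contained
an edge of $P$, it would consist of that edge alone, and the edge would be
$e_i$. This is impossible, so $Q_i$ lies in $G_0$. Its weight is at most $A_i$
because weights are nonnegative, and at least $A_i$ by~(i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $k$ be the largest integer such that $[x,y]$ contains a multiple of $2^k$.
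Then $k\ge0$ and $2^k\le y\le\ell$. Of any two consecutive multiples of $2^k$,
one is a multiple of $2^{k+1}$. So $[x,y]$ contains exactly one multiple of
$2^k$, and it equals both $\mathrm{up}_k(x)$ and $\mathrm{down}_k(y)$. The last
statement holds since $\mathrm{up}_k(x)\ge x$ and $\mathrm{down}_k(y)\le y$.
\end{proof}

\subsection{The Three-Term Formula}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
By assumption,
\begin{equation}\label{eq:order}
  a_i<i\le b_i\le\nu\le j-1
  \qquad\text{and}\qquad
  i\le a_j<j\le b_j .
\end{equation}
Write $L=L_{i,\nu}$ and $R=R_{j,\nu}$, and call the three terms of the formula
$T_1,T_2,T_3$, in order. Call a walk \emph{valid} if it avoids $e_i$ and $e_j$.

\medskip\noindent
\textit{(i) Each term is at least $D(i,j)$.}
We show that each finite term is the weight of a valid walk from $s$ to $t$.

The graph $G[0,\nu]-e_i$ contains neither failed edge, since $\nu<j$. For
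$b\ge j$ the subpath $P[b,\ell]$ is valid and has weight $0$. Appending it to a
path of weight $L(b)$ gives the claim for $T_1$.

By~\eqref{eq:order}, the walk $P[0,a_i]\,Q_i\,P[b_i,\nu]$ from $s$ to $p_\nu$ is
valid, and it has weight $A_i$. The graph $G[a_j,j-1]$ contains neither failed
edge, since the only edges of $P$ in it are $e_{a_j+1},\ldots,e_{j-1}$ and
$a_j\ge i$. So whenever $R(b)$ is finite, there is a valid walk from $s$ to
$p_b$ of weight $A_i+R(b)$. If $b\ge j$, we append $P[b,\ell]$ and obtain the
claim for $T_2$. If $i\le b\le a_j$, we append $P[b,a_j]\,Q_j\,P[b_j,\ell]$,
which is valid and has weight $A_j$, and obtain the claim for $T_3$.

\medskip\noindent
\textit{(ii) Some term is at most $D(i,j)$.}
We may assume $D(i,j)<\infty$. Let
\[
  S=\{p_0,\ldots,p_{i-1}\},\qquad T=\{p_j,\ldots,p_\ell\}.
\]
Take a valid path from $s$ to $t$ of weight $D(i,j)$. Let $W$ be its subpath
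that ends at the first visit to $T$ and begins at the last visit to $S$ before
that. Then $w(W)\le D(i,j)$, and no internal vertex of $W$ is in $S\cup T$. An
edge $e_h$ with $h<i$ has its head in $S$, and an edge $e_h$ with $h>j$ has its
tail in $T$. So $W$ uses no such edge, and
\begin{equation}\label{eq:mid}
  \text{every edge $e_h$ of $P$ on $W$ satisfies } i<h<j .
\end{equation}
There are three cases.

\smallskip
\emph{Case 1: $W$ visits no vertex $p_c$ with $\nu<c<j$.}
Then $W$ uses no edge $e_h$ with $\nu<h<j$, since the head of $e_h$ is $p_h$.
By~\eqref{eq:mid}, $W$ lies in $G[0,\nu]-e_i$. So does the subpath of $P$ from
$s$ to the first vertex of $W$, and this subpath has weight $0$. As $W$ ends in
$T$, we get $T_1\le w(W)$.

\smallskip
In the other two cases $W$ visits a vertex $p_c$ with $\nu<c<j$. Split $W$ at
$p_c$ into $W_1$ and $W_2$. The path $W_1$ avoids $e_i$ and leads from $S$ to
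$p_c$, where $c>i$. By Lemma~\ref{lem:single}(i),
\begin{equation}\label{eq:W1}
  w(W_1)\ge A_i .
\end{equation}

\emph{Case 2: $\nu\le a_j$.}
Here $i\le\nu\le a_j$ and $R(\nu)=0$, so $T_3\le A_i+A_j$. The path $W_2$ avoids
$e_j$ and leads from $p_c$ to $T$, where $c<j$. Hence $w(W_2)\ge A_j$ by
Lemma~\ref{lem:single}(i). With~\eqref{eq:W1} this gives $T_3\le w(W)$.

\smallskip
\emph{Case 3: $\nu>a_j$.}
Let $p_b$ be the first vertex of $W_2$ in $\{p_i,\ldots,p_{a_j}\}\cup T$. It
exists because $W_2$ ends in $T$. Split $W_2$ at $p_b$ into $W_3$ and $W_4$.

Let $e_h$ be an edge of $P$ on $W_3$. By~\eqref{eq:mid} we have $h-1\ge i$ and
$h\le j-1$. Its tail $p_{h-1}$ comes before $p_b$ on $W_2$, so it is not one of
$p_i,\ldots,p_{a_j}$. Hence $h-1>a_j$. Thus $W_3$ lies in $G[a_j,j-1]$. The
subpath $P[\nu,c]$ also lies in this graph, because $a_j<\nu<c\le j-1$, and it
has weight $0$. Therefore
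\[
  R(b)\le w(W_3).
\]
If $b\ge j$, then $T_2\le w(W_1)+w(W_3)\le w(W)$. Otherwise $i\le b\le a_j$. Then
$W_4$ avoids $e_j$ and leads from $p_b$ to $T$, where $b<j$. So $w(W_4)\ge A_j$
by Lemma~\ref{lem:single}(i), and
$T_3\le w(W_1)+w(W_3)+w(W_4)=w(W)$.
\end{proof}

The proof makes no assumption that shortest paths are unique, and it allows
cycles of weight~$0$.

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:onpath}]
We reweight in $O(m+n)$ time and run \textsc{On-Path-Pairs}. Pairs that are not
coupled receive the correct value by~\eqref{eq:easy}.

Let $i<j$ be coupled, so that $1\le b_i\le j-1$. By Lemma~\ref{lem:pivot},
Step~\ref{ln:D} is executed for this pair for at least one $k$. For every such
$k$, Steps~\ref{ln:L} and~\ref{ln:R} use the same pivot $\nu$, and it lies in
$[b_i,j-1]$. So $X[i,j]$, $Y[j]$ and $Z[i,j]$ are the three inner minima in
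Lemma~\ref{lem:three}, and the value assigned is $D(i,j)$.

Step~\ref{ln:single} makes $\ell$ single-source computations. For each of the
$\lfloor\log\ell\rfloor+1$ values of $k$, Steps~\ref{ln:L} and~\ref{ln:R} make at
most $2\ell$ more. The total is at most $\ell(2\lfloor\log\ell\rfloor+3)$. Each
runs on a subgraph of $G$ with nonnegative weights, and takes $O(m+n\log n)$
time by Dijkstra's algorithm with Fibonacci heaps~\cite{FT87}.

For fixed $i$, all the minima in Step~\ref{ln:X} come from one scan of
$b=\ell,\ell-1,\ldots,i+1$. For fixed $j$, the values $Z[i,j]$ come from one
scan of $b=a_j,a_j-1,\ldots,1$, and $Y[j]$ takes $O(\ell)$ time. So the
remaining work is $O(\ell^2)$ for each $k$, which is within the stated bound
since $\ell<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute the distances from $s$ and the path $P$ by the Bellman--Ford
algorithm in $O(mn)$ time, and we reweight as in Section~\ref{sec:on}. We label
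each edge of $P$ with its index. We store the values $A_i$ and the table $D$
from Theorem~\ref{thm:onpath}, which takes $O(mn\log n+n^2\log^2n)$ time. We
then build the data structure of Theorem~\ref{thm:bk} on the graph $H$ of
Section~\ref{sec:off}. Since $H$ has $O(n)$ vertices and $O(m+n)$ edges, this
takes $\Ot(mn)$ time and $\Ot(n^2)$ space.

Given a set $F$ of at most two edges, we first drop from it any edge that was
deleted with the unreachable vertices. The reweighted distance is then
\[
 d_{G-F}(s,t)=
 \begin{cases}
  0 & \text{if $F$ contains no edge of $P$,}\\
  A_i & \text{if } F=\{e_i\},\\
  D(i,j) & \text{if } F=\{e_i,e_j\} \text{ with } i<j,\\
  d_{H-e}(x_i,y_i) & \text{if } F=\{e_i,e\} \text{ with $e$ not on $P$.}
 \end{cases}
\]
The last line is Lemma~\ref{lem:off}. Each case takes $O(1)$ time, and we add
the original distance from $s$ to $t$ to the result.

For the explicit output, consider each $i$ with $A_i<\infty$. The path
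$P[0,a_i]\,Q_i\,P[b_i,\ell]$ is a simple shortest path in $G-e_i$. We query
$\{e_i,e\}$ for each of its fewer than $n$ edges $e$. This makes $O(n^2)$
queries in all.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
For (i), the case $f=1$ is~\cite{GL09}, after reweighting, and the case $f=2$ is
Theorem~\ref{thm:main}. For directed graphs with real weights and no negative
cycle, Harada and Terao~\cite{HT26b} solve 3-FRP in $O(n^3\log n)$ time and
$f$-FRP in $O(n^f)$ time for each fixed $f\ge4$.

For (ii) we use the usual vertex splitting. Replace each vertex $v$ by an edge
$(v_{\mathrm{in}},v_{\mathrm{out}})$ of weight $0$, and each edge $(u,v)$ by
$(u_{\mathrm{out}},v_{\mathrm{in}})$ with the same weight. The failure of $v$
becomes the failure of $(v_{\mathrm{in}},v_{\mathrm{out}})$. We apply
Theorem~\ref{thm:main} to $s_{\mathrm{out}}$ and $t_{\mathrm{in}}$ in this
graph, which has $2n$ vertices and $m+n$ edges.

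For (iii), every value $d_{G-F}(s,t)$ with $|F|\le2$ equals one of the $O(n^2)$
values in the explicit output. We return a set that attains the largest.
\end{proof}

\appendix
\section{Definitions of Graph Problems}\label{sec:defs}

\paragraph{Replacement Paths (RP).}
Given $G$, $s$, $t$ and a shortest path $P$ from $s$ to $t$, compute
$d_{G-e}(s,t)$ for every edge $e$ of $P$.

\paragraph{$f$-Failure Replacement Paths ($f$-FRP).}
Given $G$, $s$ and $t$, compute $d_{G-F}(s,t)$ for all sets $F$ of at most $f$
edges, in the following explicit form. The output contains the distance for
$F=\emptyset$. Whenever it contains a finite distance for a set $F$ with
$|F|<f$, it also contains a simple shortest path in $G-F$, and the distance for
$F\cup\{e\}$ for every edge $e$ of that path. These $O(n^f)$ values determine
all the others.

\paragraph{Two Most Vital Edges.}
Given $G$, $s$ and $t$, find a set $F$ of at most two edges that maximizes
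$d_{G-F}(s,t)$.

\paragraph{All-Pairs Shortest Distances (APSD).}
Given $G$, compute $d_G(u,v)$ for all vertices $u$ and $v$.

\begin{thebibliography}{99}\small

\bibitem{AR18} U.~Agarwal and V.~Ramachandran.
Fine-grained complexity for sparse graphs. In \emph{Proc.\ STOC}, 2018.

\bibitem{AW26} J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided
graphs. arXiv:2610.06783, 2026.

\bibitem{BK09} A.~Bernstein and D.~R. Karger.
A nearly optimal oracle for avoiding failed vertices and edges.
In \emph{Proc.\ STOC}, 2009.

\bibitem{BG04} A.~M. Bhosle and T.~F. Gonzalez.
Replacement paths for pairs of shortest path edges in directed graphs.
In \emph{Proc.\ PDCS}, 2004.

\bibitem{CZ24a} S.~Chechik and T.~Zhang.
Faster algorithms for dual-failure replacement paths.
In \emph{Proc.\ ICALP}, 2024.

\bibitem{CZ24b} S.~Chechik and T.~Zhang.
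Nearly optimal approximate dual-failure replacement paths.
In \emph{Proc.\ SODA}, 2024.

\bibitem{CDWX25} S.~Chi, R.~Duan, B.~Wang, and T.~Xie.
Undirected 3-fault replacement path in nearly cubic time.
In \emph{Proc.\ ICALP}, 2025.

\bibitem{DTCR08} C.~Demetrescu, M.~Thorup, R.~A. Chowdhury, and V.~Ramachandran.
Oracles for distances avoiding a failed node or link.
\emph{SIAM J. Comput.}, 37(5):1299--1318, 2008.

\bibitem{DP09} R.~Duan and S.~Pettie.
Dual-failure distance and connectivity oracles. In \emph{Proc.\ SODA}, 2009.

\bibitem{FT87} M.~L. Fredman and R.~E. Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{J. ACM}, 34(3):596--615, 1987.

\bibitem{GL09} Z.~Gotthilf and M.~Lewenstein.
Improved algorithms for the $k$ simple shortest paths and the replacement paths
problems. \emph{Inf. Process. Lett.}, 109(7):352--355, 2009.

\bibitem{HT26a} K.~Harada \textcircled{r} T.~Terao.
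Simplified and faster algorithms for the directed single/dual-failure
replacement paths via modulo-layer hitting sets. arXiv:2610.24817, 2026.

\bibitem{HT26b} K.~Harada \textcircled{r} T.~Terao.
A simple optimal algorithm for directed multi-failure replacement paths.
arXiv:2611.29061, 2026.

\bibitem{HLNV17} M.~Henzinger, A.~Lincoln, S.~Neumann, and
V.~Vassilevska Williams. Conditional hardness for sensitivity problems.
In \emph{Proc.\ ITCS}, 2017.

\bibitem{J77} D.~B. Johnson.
Efficient algorithms for shortest paths in sparse networks.
\emph{J. ACM}, 24(1):1--13, 1977.

\bibitem{MMG89} K.~Malik, A.~K. Mittal, and S.~K. Gupta.
The $k$ most vital arcs in the shortest path problem.
\emph{Oper. Res. Lett.}, 8(4):223--227, 1989.

\bibitem{NV26} J.~Nogler and V.~Vassilevska Williams.
Undirected replacement paths: dual fault reduces to single source.
arXiv:2605.02114, 2026.

\bibitem{VW18} V.~Vassilevska Williams and R.~R. Williams.
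Subcubic equivalences between path, matrix, and triangle problems.
\emph{J. ACM}, 65(5), 2018.

\bibitem{VWX22} V.~Vassilevska Williams, E.~Woldeghebriel, and Y.~Xu.
Algorithms and lower bounds for replacement paths under multiple edge failures.
In \emph{Proc.\ FOCS}, 2022.

\end{thebibliography}
\end{document}
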